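\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\YM}{\mathrm{YM}}
\newcommand{\NLSM}{\mathrm{NLSM}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\bpsi}{\bar\psi}

\title{All-loop unifying relations between Yang--Mills theory and the nonlinear sigma model from trace and shift operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a unifying relation between Yang--Mills theory and the nonlinear sigma model for planar integrands at every loop order and even multiplicity. Once Lorentz traces are labeled by the faces they surround, a product of operators, one for each face, turns the gluon integrand into the pion integrand. The relation holds off shell, up to scaleless terms. A second relation needs no labels and obtains the $n$-point $L$-loop $\mathrm{Tr}(\phi^3)$ and pion integrands from the ordinary Yang--Mills integrand at $3L+n-2$ loops.
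\end{abstract}

\section{Introduction}

The amplitudes of one field theory often determine those of another. At tree level, the transmutation operators of Cheung, Shen and Wen connect gravity, Yang--Mills (YM) theory, the nonlinear sigma model (NLSM) and several other theories~\cite{CSW,BF}. The step from gluons to pions can be understood as a generalized dimensional reduction~\cite{CRSW}, which leads to a cubic action for the NLSM~\cite{CS}.

These unifying relations have since been carried to one loop. Zhou constructed one-loop operators from forward limits~\cite{Zhou}. Guo and Yan proved the YM--NLSM relation for off-shell Berends--Giele currents and obtained the one-loop relation by sewing~\cite{GY}, and Yan applied the same method to Born--Infeld theory~\cite{Yan}. The operator of ref.~\cite{GY} is the derivative with respect to the Lorentz trace $d$, followed by one longitudinal operator for each leg.

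Such operators cannot reach higher loops. The $n$-point $L$-loop integrands of YM theory and the NLSM have mass dimensions $4-n-4L$ and $2-2L$. The gap is $n+2L-2$, while the longitudinal operators supply at most $n$. Related obstructions at two loops were noted for the cubic action~\cite{EMP} and for transmutation into $\mathrm{Tr}(\phi^3)$ scalars~\cite{Backus}. Ref.~\cite{GY} leaves higher loops open and points to the quartic form of the planar NLSM in ref.~\cite{CHZ} as a possible setting.

Two ideas from the surface approach to amplitudes will be useful. The first is the even/odd shift of planar variables, with which Arkani-Hamed, Cao, Dong, Figueiredo and He obtained the planar NLSM from $\mathrm{Tr}(\phi^3)$ theory at all loops~\cite{zeros,shift}. The shift also links stringy integrals for pions and gluons~\cite{zeros,scaffold}; for related tree-level reductions see ref.~\cite{DLZ}. That link is made at finite $\alpha'$, before the field-theory limits are taken. The second idea is to label Lorentz contractions by the curves they follow through a diagram~\cite{scaffold,surface,CF}.

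Here we prove an off-shell YM--NLSM relation for planar Feynman integrands at all loop orders (theorem~\ref{th:main}). We use one trace variable for each face and replace the longitudinal operators by shifts. Feynman gauge then gives the NLSM in Holstein--Primakoff coordinates. Gervais--Neveu gauge gives the quartic theory of ref.~\cite{CHZ}, whose authors asked how it is connected to shifted kinematics. The face labels are bookkeeping that the usual integrand does not retain. We therefore also prove a relation that starts from the usual integrand, at a higher loop order (theorem~\ref{th:plain}).

Section~\ref{sec:setup} defines the integrands and the operators. Section~\ref{sec:tree} proves the off-shell tree-level relations in the two gauges. Section~\ref{sec:loop} derives the all-loop relations and gives examples, and section~\ref{sec:end} discusses their scope. Two auxiliary lemmas are proved in the appendix.

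\section{Planar integrands and transmutation operators}
\label{sec:setup}

\subsection{Planar YM integrands}

A planar diagram is a connected graph in a disk, with $n\ge2$ legs ending on the boundary. It divides the disk into external faces $1,\dots,n$ and loop faces $z_1,\dots,z_L$. Leg $i$ lies between faces $i$ and $i+1$. Each face $a$ has a dual coordinate $y_a$, and the line between $a$ and $b$ has momentum $k_{ab}=y_a-y_b$. With $X_{ab}=k_{ab}^2$ and $X_{aa}=0$,
\begin{equation}
2k_{ab}\cdot k_{ce}=X_{ae}+X_{bc}-X_{ac}-X_{be}.
\label{eq:dot}
\end{equation}
The $X_{ab}$ with $a\ne b$ are treated as independent variables.

The integrand $I_{n,L}$ is the sum over all diagrams and all $L!$ labelings of their loop faces. There are no symmetry factors, because a planar diagram with labeled legs has no automorphisms. We omit tadpole diagrams, meaning those in which some line has the same face on both sides. The external legs may be off shell. To put them on shell, one also omits diagrams with a propagator $1/X_{i,i+1}$ and then sets $X_{i,i+1}=0$. Our proofs apply to both cases.

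A Laurent monomial in the $X_{ab}$ is \emph{scaleless} if there is a nonempty set $B$ of loop faces that its denominators connect to at most one face outside $B$. After a common translation of the $y_b$ with $b\in B$, such a monomial is a sum of terms homogeneous in these variables. Its integral therefore vanishes in dimensional regularization. We write $\simeq$ for equality up to scaleless monomials.

We encode color-ordered Feynman rules in matrix actions. A field on the line between $a$ and $b$ is a matrix entry $M_{ab}$. Put $y=\operatorname{diag}(y_a)$ and $\partial_\mu M=[y_\mu,M]$, so that
\begin{equation}
-\tr(\partial M\cdot\partial M')=\sum_{a,b}X_{ab}M_{ab}M'_{ba}.
\label{eq:kin}
\end{equation}
The weight is $e^{-S}$, so a vertex is minus the coefficient of the corresponding monomial in $S$. For YM theory, with $F_{\mu\nu}=[y_\mu+A_\mu,y_\nu+A_\nu]$ and $A^2=A_\mu A^\mu$, we take
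\begin{align}
S^{\YM}_\kappa&=-\tr\Big[\tfrac14F_{\mu\nu}F^{\mu\nu}+\tfrac12(\partial\cdot A+\kappa A^2)^2\Big]\notag\\
&=\tfrac12\sum_{a,b}X_{ab}\,A_{ab}\cdot A_{ba}
+\sum_{a,b,c}(A_{ab}\cdot A_{bc})\big[(1+\kappa)k_{ab}-(1-\kappa)k_{bc}\big]\cdot A_{ca}\notag\\
&\quad-\tfrac12\tr(A_\mu A_\nu A^\mu A^\nu)+\tfrac12(1-\kappa^2)\tr(A^2A^2),
\label{eq:YM}
\end{align}
together with the Faddeev--Popov ghosts. Feynman gauge is $\kappa=0$, with ghost action $\tr(\bar c\,\partial^\mu[y_\mu+A_\mu,c])$. Gervais--Neveu gauge~\cite{GN} is $\kappa=1$.

\subsection{Two representations of the NLSM}

We define $I^{\NLSM}_{n,L}$ by the chiral action with $U=(\sqrt{1-\Phi^2}+i\Phi)^2$:
\begin{equation}
S_{\NLSM}=-\tfrac18\tr(\partial U\cdot\partial U^{-1})
=-\tfrac12\tr\Big[\big(\partial(\Phi^2)\big)^2+\big(\partial(\Phi\sqrt{1-\Phi^2})\big)^2\Big].
\label{eq:NLSM}
\end{equation}
Every vertex has even valence, and so $n$ is even. The faces of each diagram can then be called odd or even in exactly one way such that face $1$ is odd and adjacent faces have opposite parity. External face $i$ has the parity of $i$.

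For $o$ odd and $e$ even, write $\psi_{oe}=\Phi_{oe}$ and $\bpsi_{eo}=\Phi_{eo}$, and set $\rho=\psi\bpsi$ and $\bar\rho=\bpsi\psi$. For power series $u,v$ define
\begin{equation}
S_{u,v}=-\tr\Big[\tfrac12(\partial\rho)^2+\tfrac12(\partial\bar\rho)^2
+\partial\big(u(\rho)\psi\big)\cdot\partial\big(\bpsi\,v(\rho)\big)\Big].
\label{eq:uv}
\end{equation}
In these variables eq.~\eqref{eq:NLSM} is the case $u=v=\sqrt{1-\rho}$, the matrix form of Holstein--Primakoff coordinates~\cite{HP}. For $u=1-\rho$ and $v=1$, the Leibniz rule reduces eq.~\eqref{eq:uv} to
\begin{equation}
S_{\DM}=-\tr\big[\partial\psi\cdot\partial\bpsi+\partial_\mu\psi\,\bpsi\,\partial^\mu\psi\,\bpsi\big].
\label{eq:DM}
\end{equation}
This is the Dyson--Maleev form of the sigma model~\cite{IS}. Up to normalization it is also the quartic action of ref.~\cite{CHZ}. We denote its integrand by $I^{\DM}_{n,L}$.

\subsection{Trace and shift operators}

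Expand each vertex of a YM diagram into the contractions displayed in eq.~\eqref{eq:YM}. In a given term, we say that a face $a$ is \emph{traced} if every line bordering it is a gluon and, at every corner of $a$, the two lines forming the corner are contracted with each other. The chain of metrics around a traced face gives a factor $d$ for a loop face and $\epsilon_{i-1}\cdot\epsilon_i$ for external face $i$.

We replace this factor by a variable $t_a$ and leave all other contractions unchanged. The result is the \emph{face-resolved} integrand $I^{\YM,\kappa}_{n,L}(t)$. Setting $t_z=d$ and $t_i=\epsilon_{i-1}\cdot\epsilon_i$ gives back the ordinary integrand. For each face we define the commuting operators
\begin{equation}
\cT_a=\frac{\partial}{\partial t_a},\qquad
\cP_a=\sum_{b\ne a}\frac{\partial}{\partial X_{ab}}.
\end{equation}
At tree level, $\cT_i$ is the usual trace operator for legs $i-1$ and $i$. At one loop, $\cT_z$ is the operator $\partial/\partial d$ of refs.~\cite{Zhou,GY}.

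For even $n$, our transmutation operator is
\begin{equation}
O_\delta=\prod_{i\ \mathrm{odd}}e^{\delta\cP_i}\prod_{i\ \mathrm{even}}e^{-\delta\cP_i}\cT_i\;
\prod_{z}\Big(e^{\delta\cP_z}+e^{-\delta\cP_z}\cT_z\Big),
\label{eq:O}
\end{equation}
where $z$ runs over the loop faces. The last product is a sum over their $2^L$ parity assignments. Each term applies $\cT_e$ for every even face and then shifts
\begin{equation}
X_{ab}\to X_{ab}+\delta(\sigma_a+\sigma_b)\quad(a\ne b),\qquad
\sigma_{\rm odd}=1,\quad\sigma_{\rm even}=-1.
\label{eq:shift}
\end{equation}
This is the shift of refs.~\cite{zeros,shift}. By eq.~\eqref{eq:dot}, it leaves $k_{ab}\cdot k_{ce}$ unchanged whenever the four faces are distinct.

\section{Tree-level off-shell relations between YM and NLSM vertices}
\label{sec:tree}

We first determine what the trace operators select. Fix a parity assignment and apply $\cT_e$ for every even face. Two adjacent faces cannot both be traced, since their common line would be contracted with two different lines at one vertex. Each surviving line therefore lies between two odd faces, or between an odd and an even face.

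Lines of the second kind have lost their Lorentz index, and we denote them by $\psi_{oe}$ and $\bpsi_{eo}$. Their vertices follow from eq.~\eqref{eq:YM} by the replacement $A_{ae}\cdot A_{eb}\to\psi_{ae}\bpsi_{eb}$ at each even corner. The resulting rules are those of
\begin{equation}
\begin{gathered}
S_\kappa=\tr\Big[-\tfrac14F_{\mu\nu}F^{\mu\nu}-D\psi\cdot D\bpsi+\tfrac12\rho^2-\tfrac12G_\kappa^2\Big],\\
D\psi=\partial\psi+A\psi,\qquad D\bpsi=\partial\bpsi-\bpsi A,\qquad
G_\kappa=\partial\cdot A+\kappa(A^2+\rho),
\end{gathered}
\label{eq:red}
\end{equation}
where $A$ and the ghosts now live only between odd faces. This is a gauge theory with fundamental scalars, and only the last term of $S_\kappa$ breaks its gauge invariance.

Let $-W^{(2r)}_\kappa$ be the sum of the planar trees of $S_\kappa$ that have $2r\ge4$ off-shell scalar legs and only gluons as internal lines. The $2r$ surrounding faces are taken to be distinct, and in this section we number them $1,\dots,2r$.

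These sums are generated by multiparticle currents~\cite{BG,MS}. Introduce commuting variables $\theta_1,\dots,\theta_{2r}$ with $\theta_i^2=0$. Call a matrix \emph{admissible} if its diagonal vanishes and its $(i,j)$ entry is a multiple of the word $\theta_i\theta_{i+1}\cdots\theta_{j-1}$, read cyclically. A product of admissible matrices is admissible up to diagonal terms proportional to $\theta_1\cdots\theta_{2r}$. These terms vanish when multiplied by any field, so they can be dropped in field equations and field transformations.

For admissible $\psi$ and $\bpsi$, the equation of motion for $A$ is a Berends--Giele recursion in the word length. It has a unique admissible solution $A_*$. The functional
\begin{equation}
W_\kappa[\psi,\bpsi]=S_\kappa[A_*,\psi,\bpsi]
\end{equation}
consists of the scalar kinetic term and the vertices $W^{(2r)}_\kappa$. We will show that, after the shift~\eqref{eq:shift}, the limit
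\begin{equation}
\widehat W_\kappa[\psi,\bpsi]=\lim_{\delta\to\infty}\delta^{-1}\,W_\kappa[\sqrt\delta\,\psi,\sqrt\delta\,\bpsi]
\label{eq:lim}
\end{equation}
exists. Equivalently, the shifted $W^{(2r)}_\kappa$ equals $\delta^{1-r}\widehat W^{(2r)}_\kappa+O(\delta^{-r})$.

\subsection{Lemma: Gervais--Neveu relation}

\begin{lemma}\label{lem:GN}
For $\kappa=1$ the limit~\eqref{eq:lim} exists, and $\widehat W_1=S_{\DM}$.
\end{lemma}

\begin{proof}
At $\kappa=1$ the only vertex containing scalars is $2\tr(\partial_\mu\psi\,\bpsi A^\mu)$. Each tree is thus a gluon tree with $r$ leaves, and each leaf is a two-particle current
\begin{equation}
A_{ab}=-\frac{2k_{ae}}{X_{ab}}\,\psi_{ae}\bpsi_{eb},\qquad e=a+1,\quad b=a+2.
\label{eq:leaf}
\end{equation}
For $r=2$ there is a single exchange diagram, $W_1^{(4)}=-4k_{12}\cdot k_{34}/X_{13}$. Its numerator is not shifted, so $\widehat W_1^{(4)}=-2k_{12}\cdot k_{34}$. This is the quartic coefficient in eq.~\eqref{eq:DM}.

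For $r\ge3$ we show that every diagram is $O(\delta^{-r})$. Let it have $n_3$ cubic and $n_4$ quartic gluon vertices, so that $n_3+2n_4=r-2$. It has $r+n_3+n_4-1$ propagators, each of order $\delta^{-1}$. Each term of its numerator is a product of $(r+n_3)/2$ scalar products, each at most linear in $\delta$. This count gives $O(\delta^{2-r})$. It remains to find two scalar products in each term that are independent of $\delta$.

A term of a gluon vertex consists of two contractions. It has one of the forms
\[
(A_{ab}\cdot A_{bc})(k_{ab}\cdot A_{ca}),\qquad (A_{ab}\cdot A_{cf})(A_{bc}\cdot A_{fa}).
\]
Any such contraction whose gluons are all leaves has an unshifted numerator. Indeed, by eq.~\eqref{eq:leaf}, two different leaves give $k_{a,a+1}\cdot k_{b,b+1}$ with $a\ne b$ both odd, and a leaf $A_{ca}$ contracted with the momentum gives $k_{ab}\cdot k_{c,c+1}$. In both cases the four faces are distinct.

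If the diagram has one gluon vertex, both of its contractions are of this kind. Otherwise the gluon vertices form a tree with at least two end vertices. At an end vertex all gluons but one are leaves, and the remaining gluon enters only one of the two contractions. Each end vertex therefore supplies an unshifted scalar product.
\end{proof}

\subsection{Feynman-gauge relation}

In Feynman gauge, individual trees are of order $\delta^{2-r}$, and the limit depends on cancellations between them. We control these with the following lemma, proved in appendix~\ref{app:gauge}.

\begin{lemma}\label{lem:gauge}
There is a matrix $g(\psi,\bpsi)=1+\cdots$, indexed by odd faces, such that
\begin{equation}
W_0[\psi,\bpsi]=W_1[g\psi,\bpsi g^{-1}].
\end{equation}
The coefficient of $\psi_{b_0b_1}\bpsi_{b_1b_2}\cdots\bpsi_{b_{2j-1}b_{2j}}$ in $g_{b_0b_{2j}}$ is a function $g_j$ of the $X_{b_pb_q}$ that depends only on $j$. It is rational and homogeneous of degree $-j$, and its denominator is a product of variables $X_{oo'}$ with $o\ne o'$ both odd.
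\end{lemma}

The tree-level relation is then as follows.

\begin{lemma}\label{lem:F}
For $\kappa=0$ the limit~\eqref{eq:lim} exists, and $\widehat W_0=S_{\NLSM}$.
\end{lemma}

\begin{proof}
After the shift, $\delta^jg_j$ tends to the value of $g_j$ at $X_{ab}=\sigma_a+\sigma_b$. This is a finite number $\gamma_j$, independent of the faces. Under the rescaling in eq.~\eqref{eq:lim}, $g$ therefore tends to $\gamma(\rho)=1+\sum_{j\ge1}\gamma_j\rho^j$. By lemmas~\ref{lem:GN} and~\ref{lem:gauge}, the limit exists and equals $S_{\DM}[\gamma\psi,\bpsi\gamma^{-1}]$. This substitution preserves $\rho$ and $\bar\rho$, so
\begin{equation}
\widehat W_0=S_{u,v},\qquad u=(1-\rho)\gamma,\qquad v=\gamma^{-1}.
\end{equation}
In particular, $uv=1-\rho$.

To determine $u$ and $v$, note that $S_0$ is invariant under $A\to A^T$, $\psi\leftrightarrow\bpsi^T$. Hence $W_0^{(2r)}$ is invariant under the reflection of the faces that fixes face $1$. This reflection preserves parities, so it commutes with the shift, and it exchanges $X_{12}$ with $X_{1,2r}$.

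Write $u=\sum u_j\rho^j$ and $v=\sum v_j\rho^j$, with $u_0=v_0=1$. By eqs.~\eqref{eq:kin} and~\eqref{eq:uv}, the coefficients of $X_{12}$ and $X_{1,2r}$ in $\widehat W_0^{(2r)}$ are $v_{r-1}$ and $u_{r-1}$. They agree for every $r\ge2$. Thus $u=v=\sqrt{1-\rho}$.
\end{proof}

We check this directly at four and six points. Put $J_e=y_{e-1}+y_{e+1}-2y_e$ and $\Sigma=\sum_iX_{i,i+1}$. The two-particle current in Feynman gauge is $-J_e/X_{e-1,e+1}$. The contact and exchange diagrams give
\begin{equation}
W_0^{(4)}=1-\frac{J_2\cdot J_4}{X_{13}}=\frac{2X_{13}+2X_{24}-\Sigma}{X_{13}},
\qquad
\widehat W_0^{(4)}=X_{13}+X_{24}-\tfrac12\Sigma.
\label{eq:W4}
\end{equation}
At six points, the vertex $\tr(\rho A^2)$ and the three-gluon vertex give
\begin{equation}
W_0^{(6)}=\frac{(J_2\cdot J_4)\,(2X_{15}-X_{13}-X_{35}+2X_{36}-X_{56}-X_{16})}{X_{13}X_{35}X_{15}}
+(i\to i+2)+(i\to i+4).
\end{equation}
The second factor in the numerator is not shifted, while $J_2\cdot J_4$ increases by $\delta$. Therefore
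\begin{equation}
\widehat W_0^{(6)}=\tfrac14(X_{14}+X_{25}+X_{36})-\tfrac18\Sigma.
\end{equation}
Since $\Phi\sqrt{1-\Phi^2}=\Phi-\frac12\Phi^3-\frac18\Phi^5+\cdots$, both results agree with eq.~\eqref{eq:NLSM}, including the off-shell terms.

\section{All-loop unifying relations}
\label{sec:loop}

\subsection{The relation at equal loop order}

The vertices of section~\ref{sec:tree} have all their legs off shell, so they can be sewn into diagrams with any number of loops.

\begin{theorem}\label{th:main}
Let $n\ge2$ be even, let $L\ge0$, and suppose $N=n/2+L-1\ge1$. In Feynman gauge,
\begin{equation}
O_\delta\,I^{\YM,0}_{n,L}(t)\;\simeq\;\delta^{-N}\,I^{\NLSM}_{n,L}+O(\delta^{-N-1}),
\label{eq:main}
\end{equation}
where $\simeq$ applies to each coefficient of the expansion at large $\delta$. In Gervais--Neveu gauge the same relation holds with $I^{\DM}_{n,L}$ on the right.
\end{theorem}

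\begin{proof}
Fix a parity assignment. After the trace operators have acted, we have a sum of diagrams of $S_\kappa$ and its ghosts. No polarization vectors remain, since every external leg borders an even face. The shift leaves scalar propagators unchanged. Gluon and ghost propagators become $1/(X_{oo'}+2\delta)$, whose expansion coefficients are polynomials. At every order in $\delta$, the denominators thus come from scalar lines only.

Cut all scalar lines of a diagram, and call the connected pieces \emph{clusters}. There are three cases.

(I) Some cluster contains a cycle. Let $B$ be the set of faces inside a simple cycle of that cluster. It is a nonempty set of loop faces. Every line between a face in $B$ and a face outside $B$ lies on the cycle, and so is not a scalar line. All terms of the diagram are scaleless. This case includes every diagram with ghosts, and every term with a remaining factor of $d$ or $t_z$.

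(II) All clusters are trees, but some face $a$ occurs twice around one of them. Shrink that cluster to a point. Join its two corners in $a$ by an arc within $a$. This gives a simple closed curve that meets the diagram only at that point and has scalar lines on both sides. Let $B$ be the set of faces other than $a$ inside the curve. It is nonempty, because a scalar line separates two different faces. Its elements are loop faces, and scalar lines connect them only to each other and to $a$. Again all terms are scaleless.

(III) All clusters are trees, each surrounded by distinct faces. Each cluster has at least four scalar legs, because it is either a vertex $\rho^2$ or a tree with at least two leaves. Shrinking the clusters gives a planar graph $\Gamma$ with vertices $w$ of valence $2r_w\ge4$ and no face repeated at a vertex. Conversely, we may replace the vertices of any such graph by arbitrary trees contributing to $W_\kappa^{(2r_w)}$. No tadpole line results, since the faces at each vertex are distinct. The diagrams that shrink to $\Gamma$ therefore sum to
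\begin{equation}
\prod_{w}\big(-W_\kappa^{(2r_w)}\big)\prod_{\text{internal lines}}\frac1{X_{oe}}.
\label{eq:Gamma}
\end{equation}

Counting half-lines and using Euler's formula gives $\sum_w(r_w-1)=N$. By lemma~\ref{lem:F}, the shifted expression~\eqref{eq:Gamma} at $\kappa=0$ is $\delta^{-N}$ times the NLSM Feynman diagram $\Gamma$, plus $O(\delta^{-N-1})$. Each NLSM diagram is compatible with exactly one parity assignment. The sum in eq.~\eqref{eq:O} thus produces each NLSM diagram without a repeated face at a vertex exactly once. The other NLSM diagrams are scaleless by the argument in (II). This proves eq.~\eqref{eq:main}. For $\kappa=1$, use lemma~\ref{lem:GN} in place of lemma~\ref{lem:F}.
\end{proof}

The planar NLSM amplitude is obtained by taking the coefficient of $\delta^{-N}$, integrating over the loop faces and dividing by $L!$. The expansion in $\delta$ must precede the integration.

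\paragraph{One-loop bubbles.}
Take $n=4$ and $L=1$, with on-shell legs. If $z$ is even, the only graph in case (III) is the bubble with propagators $1/X_{1z}$ and $1/X_{3z}$. If $z$ is odd, it is the bubble with $1/X_{2z}$ and $1/X_{4z}$. The terms $\Sigma$ in eq.~\eqref{eq:W4} cancel a propagator and are scaleless. The coefficient of $\delta^{-2}$ is therefore
\begin{equation}
\simeq\frac{(X_{13}+X_{2z})(X_{13}+X_{4z})}{X_{1z}X_{3z}}
+\frac{(X_{24}+X_{1z})(X_{24}+X_{3z})}{X_{2z}X_{4z}}.
\end{equation}
This agrees with the one-loop pion integrand given in ref.~\cite{shift}.

\paragraph{Two-loop sunrise.}
Take $n=2$ and $L=2$, with $X_{12}\ne0$. Case (III) requires the loop faces to have opposite parity. For $z_1$ even and $z_2$ odd, eq.~\eqref{eq:Gamma} reads
\begin{equation}
\frac{(2X_{1z_2}+2X_{2z_1}-X_{12}-X_{1z_1}-X_{2z_2}-X_{z_1z_2})^2}{X_{1z_2}^2\,X_{1z_1}X_{2z_2}X_{z_1z_2}}.
\end{equation}
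The numerator is invariant under the shift, so the coefficient of $\delta^{-2}$ is
\begin{equation}
\simeq\frac{(X_{1z_2}+X_{2z_1}-\frac12X_{12})^2}{X_{1z_1}X_{2z_2}X_{z_1z_2}}+(z_1\leftrightarrow z_2).
\end{equation}
At $X_{12}=0$ this is the two-loop expression in ref.~\cite{shift}.

\subsection{A relation for the ordinary integrand}

We now dispense with the variables $t_a$. Let $V=n+2L-2\ge1$, and consider the ordinary Feynman-gauge integrand $I^{\YM}_{n,L+V}$. Call its loop faces $z_1,\dots,z_L$ and $h_1,\dots,h_V$. We refer to the faces $h$ as hard and to all other faces as soft.

Shift $y_h\to y_h+\lambda m_h$, where the $m_h$ are orthogonal to all the original dual coordinates and satisfy
\begin{equation}
m_h^2=0,\qquad m_h\cdot m_{h'}=1\quad(h\ne h'),\qquad m_h\cdot\epsilon_i=1.
\label{eq:m}
\end{equation}
On invariants this is the substitution $X_{hh'}\to X_{hh'}-2\lambda^2$ and $\epsilon_i\cdot y_h\to\epsilon_i\cdot y_h+\lambda$. Define a linear operation $\mathcal R$ in three steps:
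\begin{enumerate}
\item Make this substitution and take the coefficient of $\lambda^{3V}$ at large $\lambda$.
\item Set $X_{ha}=1/\tau_h$ for every hard face $h$ and soft face $a$.
\item Take the coefficient of $\prod_h\tau_h^3$.
\end{enumerate}

We need the familiar fact that a hard gluon couples independently of its spin (see, for example, ref.~\cite{AK}). The form we use is proved in appendix~\ref{app:hard}.

\begin{lemma}\label{lem:hard}
Let a hard face $h$ be adjacent only to soft faces and be bounded by a cycle of $j$ cubic vertices, with attached gluons $A_1,\dots,A_j$. The gluon and ghost numerators of the cycle sum to
\[
(d-2)\prod_{p=1}^j(2\lambda\,m_h\cdot A_p)+O(\lambda^{j-1}).
\]
\end{lemma}

\begin{theorem}\label{th:plain}
Let $I^{\phi^3}_{n,L}$ be the sum of the planar cubic diagrams with unit numerators. Then
\begin{equation}
\mathcal R\,I^{\YM}_{n,L+V}=V!\,\big[8(d-2)\big]^V\,I^{\phi^3}_{n,L}.
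\label{eq:plain}
\end{equation}
\end{theorem}

\begin{proof}
A diagram with $n_3$ cubic and $n_4$ quartic vertices has $n_3+2n_4=n+2(L+V)-2=3V$. A cubic vertex is $O(\lambda)$ if it touches a hard face, and all other vertices are $O(1)$. A propagator between two hard faces is $O(\lambda^{-2})$, and the other propagators are unchanged. The order $\lambda^{3V}$ is therefore reached only if all vertices are cubic, each touches a hard face, and no two hard faces are adjacent.

The boundaries of the hard faces are then disjoint cycles that contain every vertex. A ghost vertex is proportional to the momentum of its antighost line, so every ghost line must lie on one of these cycles. Lemma~\ref{lem:hard} thus applies to each cycle separately.

A cycle of length $j$ contributes $\tau_h^j$, so step 3 keeps the diagrams in which every hard face is a triangle. Shrinking the triangles is a bijection onto the planar cubic $L$-loop diagrams with $V$ labeled vertices. No line joins a vertex to itself, since that would force a tadpole line. By eq.~\eqref{eq:m}, each external leg gives $1$ and each remaining internal line gives $1/X_{ab}$. Each vertex gives $8(d-2)$, and there are $V!$ labelings.
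\end{proof}

For even $n$, ref.~\cite{shift} shows that the $\mathrm{Tr}(\phi^3)$ integrand, shifted as in eq.~\eqref{eq:shift} and summed over the $2^L$ parity assignments, has a planar NLSM integrand as its coefficient of $(2\delta)^{-V}$. The tadpole diagrams that we omit affect only scaleless terms. Combined with eq.~\eqref{eq:plain}, this expresses the $L$-loop pion integrand through the ordinary YM integrand at $3L+n-2$ loops.

\section{Conclusions and outlook}
\label{sec:end}

Theorem~\ref{th:main} extends the off-shell YM--NLSM unifying relation from one loop to every loop order in the planar limit. The trace operators turn the gluons around even faces into scalars, and the shift makes all other lines heavy. Each NLSM vertex then arises from a sum of heavy gluon trees. The mass dimension that longitudinal operators cannot supply comes from the expansion in $1/\delta$. The choice of gauge in YM theory becomes a choice of coordinates on the pion manifold.

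The two theorems have different limitations. Theorem~\ref{th:main} preserves the loop order but uses the face-resolved integrand. Theorem~\ref{th:plain} uses the ordinary integrand but needs additional loops. We have not found a comparably simple operator that does both, nor shown that none exists.

Both results are planar. At higher genus the faces of a pion diagram need not admit a parity assignment, and a repeated face no longer makes a diagram scaleless. Handling such diagrams appears to be the next step toward full color dependence, and toward all-loop relations for Born--Infeld theory and the special Galileon.

\appendix
\section{Proofs of the auxiliary lemmas}

\subsection{Proof of lemma~\ref{lem:gauge}}
\label{app:gauge}

For an admissible matrix $\omega$ indexed by odd faces, define the gauge variation
\[
s_\omega A=-\partial\omega+[\omega,A],\qquad s_\omega\psi=\omega\psi,\qquad s_\omega\bpsi=-\bpsi\omega.
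\]
Only the last term of eq.~\eqref{eq:red} changes under $s_\omega$ or depends on $\kappa$. Thus
\begin{equation}
s_\omega S_\kappa=-\tr(G_\kappa\,s_\omega G_\kappa),\qquad
\frac{\partial S_\kappa}{\partial\kappa}=-\tr\big[G_\kappa(A^2+\rho)\big].
\label{eq:two}
\end{equation}

Set $A=A_*$ and choose $\omega$ so that $s_\omega G_\kappa=A^2+\rho$ off the diagonal. The entry $(s_\omega G_\kappa)_{ab}$ is $-X_{ab}\omega_{ab}$ plus terms in which $\omega$ has a shorter word. The condition therefore determines $\omega=\omega(\kappa;\psi,\bpsi)$ uniquely by recursion. With this choice the two expressions in eq.~\eqref{eq:two} are equal. Since $S_\kappa$ is stationary in $A$, we obtain
\begin{equation}
\frac{\partial W_\kappa}{\partial\kappa}=s_\omega W_\kappa,
\label{eq:flow}
\end{equation}
where $s_\omega$ now acts only on the scalars.

Define $g(\kappa)$ by
\begin{equation}
\frac{dg}{d\kappa}=-\omega(\kappa;g\psi,\bpsi g^{-1})\,g,\qquad g(0)=1.
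\end{equation}
Because $\omega$ is at least quadratic in the scalars, this equation is solved recursively in the number of fields, with coefficients polynomial in $\kappa$. The $\kappa$-derivatives of $g\psi$ and $\bpsi g^{-1}$ are minus their variations under $s_\omega$. By eq.~\eqref{eq:flow}, $W_\kappa[g\psi,\bpsi g^{-1}]$ is independent of $\kappa$, and $g=g(1)$ gives the required identity.

The recursions for $A_*$, $\omega$ and $g$ have the same form for every word, and they divide only by variables $X_{oo'}$ with $o\ne o'$. They are also homogeneous when $y,A,\psi,\bpsi$ have dimension one and $\omega,g$ have dimension zero. The Lorentz scalar $g_j$ therefore has dimension $-2j$, which is degree $-j$ in the $X_{ab}$. \qed

\subsection{Proof of lemma~\ref{lem:hard}}
\label{app:hard}

Write $m=m_h$. By eq.~\eqref{eq:YM} at $\kappa=0$, the leading part of a vertex on the cycle acts on the Lorentz index of the circulating gluon as $\lambda M(A)$, where
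\[
M(A)^{\mu\nu}=2(m\cdot A)\,\eta^{\mu\nu}-A^\mu m^\nu-m^\mu A^\nu.
\]
Since $m^2=0$, all these matrices preserve the subspaces $\mathbb Cm\subset m^\perp\subset\mathbb C^d$. They act as $m\cdot A$ on $\mathbb Cm$ and on $\mathbb C^d/m^\perp$, and as $2m\cdot A$ on $m^\perp/\mathbb Cm$. Hence
\[
\tr\big[M(A_1)\cdots M(A_j)\big]=\big[2^j(d-2)+2\big]\prod_p m\cdot A_p.
\]
This holds for all large integers $d$, and so also for the formal variable $d$.

The ghost action contains the terms $\bar c_{ha}(k_{ah}\cdot A_{ab})c_{bh}$ and $-\bar c_{bh}c_{ha}(k_{hb}\cdot A_{ab})$. Both give the leading vertex $\lambda\,m\cdot A$. Each of the two orientations of the ghost loop therefore contributes $-\prod_p\lambda\,m\cdot A_p$. Together they cancel the term $+2$ above. \qed

\end{document}
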